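# The Thurston norm ball has at most $2^{t+2}$ vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Tillmann showed that the Thurston norm ball of a closed, orientable, irreducible, atoroidal 3-manifold has at most $2^{14t}$ vertices, where $t$ is the size of a simplicial or 0-efficient triangulation. We prove the bound $2^{t+2}$ for every triangulation of every closed orientable 3-manifold. For hyperbolic manifolds we also give a bound exponential in the volume. Both bounds are optimal up to a constant factor in the exponent. Finally, we show that the number of vertices can be superpolynomial in $t$ when the first Betti number is bounded, answering a question of Lackenby and Yazdi.

## 1. Introduction

All 3-manifolds are connected, and triangulations need not be simplicial. Let $\mathcal B$ be the unit ball of the Thurston norm on $H_2(M,\partial M;\mathbb R)=H^1(M;\mathbb R)$. Let $v(M)$ be its number of vertices after dividing out the classes of norm zero, with $v(M)=0$ if the norm vanishes.

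A triangulation of a closed manifold is *0-efficient* if every normal sphere is a vertex link. A non-negative normal coordinate vector is *admissible* if it uses at most one quadrilateral type in each tetrahedron. *Vertex surfaces* correspond to the primitive integer points on the admissible extreme rays of the standard solution cone in $\mathbb R^{7t}$. *Q-vertex surfaces* are defined in the same way from Tollefson's quadrilateral cone in $\mathbb R^{3t}$, and have no vertex-linking components [To].

### Previous results

* Cooper and Tillmann [CT] describe $\mathcal B$ using immersed normal surfaces in $14t$ coordinates, and deduce $v(M)\le 2^{14t}$ under the hypotheses in the abstract. A cusped version of the description is in [CTW].
* Tollefson and Wang [TW] describe $\mathcal B$ using vertex surfaces. Burton [B1] bounds the number of these by $O(14.556^t)$, and by $O(4.852^t)$ for one-vertex triangulations. Granting [TW] for such triangulations, this gives $v(M)=O(4.852^t)$, the best bound in $t$ that we can extract from the literature.
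* Burton [B1] bounds the number of Q-vertex surfaces by $O(3.303^t)$.
* Lackenby and Yazdi [LY] prove $v(M)\le(2m+1)^{b_1^2}$ when the homology has a basis of surfaces with $\chi_-\le m$. They give split links whose balls have exponentially many faces, but only linearly many vertices. They ask [LY, §1.2] whether $v(M)$ can grow faster than every polynomial in $t$ while $b_1$ stays bounded.

### New results

**Theorem 1.** *Let $M$ be a closed orientable 3-manifold with a triangulation $\mathcal T$ having $t$ tetrahedra.*

*(a) We have $v(M)\le 2^{t+2}$.*

*(b) If $\mathcal T$ is 0-efficient, then*
$$\mathcal B=\operatorname{conv}\Big(\{0\}\cup\Big\{\pm\frac{[S]}{|\chi(S)|}:\chi(S)<0\Big\}\Big)+\operatorname{span}\{[S]:\chi(S)=0\},\tag{1}$$
*where $S$ ranges over the connected orientable Q-vertex surfaces.*

**Theorem 2.** *A triangulation of a closed orientable 3-manifold with $t$ tetrahedra has at most $2^{t+1}$ Q-vertex surfaces.*

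**Theorem 3.** *Suppose a closed orientable irreducible $M$ is a Dehn filling of a compact manifold triangulated with $t$ tetrahedra. Then $v(M)\le 2^{6t+1}$, whatever the slopes. Hence there is a universal $C$ such that $v(M)\le 2^{C\operatorname{vol}(M)}$ for every closed orientable hyperbolic $M$.*

**Theorem 4.** *There is $c>0$ such that each of the following exists for arbitrarily large $t$.*

*(a) A closed orientable hyperbolic $M$, triangulated with $t$ tetrahedra, with $v(M)\ge 2^{ct}$ and $v(M)\ge 2^{c\operatorname{vol}(M)}$.*

*(b) A closed orientable irreducible $M$ with $b_1(M)=5$, triangulated with $t$ tetrahedra, with $v(M)\ge t^{c\log t}$. If torus boundary is allowed, one can take $b_1(M)=3$.*

So the largest possible value of $v(M)$ is $2^{\Theta(t)}$. We do not determine the optimal base.

## 2. Counting Q-vertex surfaces

Let $W\subset\mathbb R^{3t}$ be the image of the real solution space of the standard matching equations under forgetting the triangle coordinates. The quadrilateral cone is $W\cap\mathbb R_{\ge0}^{3t}$ [To, B1]. A non-zero point $p$ of this cone spans an extreme ray exactly when every vector of $W$ supported in $\operatorname{supp}p$ is a multiple of $p$. The same criterion holds in standard coordinates.

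Put $e_0=(1,0)$, $e_1=(0,1)$ and $e_2=(-1,-1)$, with indices in $\mathbb F_3$. Then $\sum e_j=0$ and $\det(e_j,e_{j\pm1})=\pm1$. Label the quadrilateral types in each tetrahedron by $\mathbb F_3$, and define
$$\mathbb R^{3t}\to(\mathbb R^2)^t,\qquad y_i=\sum_j q_{ij}e_j .$$
This map is injective on admissible vectors. Let $L$ be the image of $W$. The next lemma is a form of the Neumann–Zagier symplectic relations [NZ].

**Lemma 5.** *For a suitable labelling, $\omega(y,y')=\sum_i\det(y_i,y_i')$ vanishes on $L\times L$.*

*Proof.* Orient $M$, and regard normal coordinates as linear forms. Let $abcd$ be a tetrahedron and $(a,b,c)$ a face with its boundary orientation. The number of arcs cutting off $a$ in this face is $n_a=\tau_a+q_{ad}$. Here $\tau_a$ is a triangle coordinate and $q_{ad}=q_{bc}$ counts the quadrilaterals separating $ad$ from $bc$. Associate to the face the 2-form
$$n_a\wedge n_b+n_b\wedge n_c+n_c\wedge n_a .$$

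Sum these forms over the four faces. The terms $\tau_a\wedge\tau_b$ cancel, since each edge occurs in both directions. The mixed term containing $\tau_a$ is $\tau_a\wedge(q_{ac}-q_{ab})$, and these terms telescope over the three faces at $a$.

The Klein four-group preserves orientation, permutes the faces transitively and fixes each quadrilateral type. So the remaining terms are the same for all four faces. With a suitable labelling, the sum is therefore $4\sum_j q_j\wedge q_{j+1}$.

Face gluings reverse boundary orientations. Hence the total over all tetrahedra vanishes on solutions of the matching equations. This total is $4\omega$. ∎

**Lemma 6.** *Let $p\in L$ be the image of a generator of an admissible extreme ray. There is $\sigma\in\mathbb F_3^t$ such that each $p_i$ is a non-negative multiple of $e_{\sigma_i}$ and*
$$L\cap\prod_i\mathbb Re_{\sigma_i}=\mathbb Rp .$$

*Proof.* On $I=\{i:p_i\ne0\}$ the values $\sigma_i$ are forced. If $\sigma$ has been defined on $J\supseteq I$, let $U_J$ consist of the $y$ with $y_i\in\mathbb Re_{\sigma_i}$ for $i\in J$ and $y_i=0$ otherwise.

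The kernel of $\mathbb R^{3t}\to(\mathbb R^2)^t$ lies in $W$. Indeed, giving the quadrilaterals of one tetrahedron weight $1$ and its triangles weight $-1$ makes all arc counts zero. Extremality therefore gives $L\cap U_I=\mathbb Rp$.

Suppose $L\cap U_J=\mathbb Rp$ and $k\notin J$. If both choices $\sigma_k=0$ and $\sigma_k=1$ enlarged the intersection, we would obtain $y,y'\in L$ with $y_k=e_0$, $y'_k=e_1$ and $\det(y_i,y_i')=0$ for $i\neq k$. Then $\omega(y,y')=1$, contradicting Lemma 5. So $\sigma$ can be extended one index at a time. ∎

The last step below is the polynomial argument that Blokhuis used for the Sperner capacity of the cyclic triangle [Bl]. Related counts of transverse solutions appear in tropical geometry [Bi].

*Proof of Theorem 2.* Choose a linear form $m$ on $L$ that vanishes on none of the images of admissible extreme rays. By symmetry between $m$ and $-m$, it suffices to show that $m$ is positive on at most $2^t$ of them.

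Choose generators $p^1,\dots,p^N$ of these images with $m(p^r)=1$. After reordering, there is a linear form $\ell$ with $\ell(p^1)<\dots<\ell(p^N)$. Let $\sigma^r$ be given by Lemma 6.

The forms $y\mapsto\det(e_{\sigma^r_i},y_i)$ have common kernel $\mathbb Rp^r$ in $L$, and $\ell-\ell(p^r)m$ vanishes there. Hence there are real numbers $c^r_i$ with
$$\ell(y)-\ell(p^r)m(y)=\sum_i c_i^r\det(e_{\sigma_i^r},y_i)\qquad(y\in L).$$
Put $f_i^r=\sigma_i^r-1$ if $c_i^r\ge0$, and $f_i^r=\sigma_i^r+1$ otherwise.

If $s<r$, the left side is negative at $y=p^s$, so some summand on the right is negative. For that index $i$ we must have $\sigma_i^s=f_i^r$. Thus the polynomials
$$P_r=\prod_{i=1}^t(X_i-f_i^r)\in\mathbb F_3[X_1,\dots,X_t]$$
satisfy $P_r(\sigma^r)\ne0$, and $P_r(\sigma^s)=0$ for $s<r$. They are therefore linearly independent. They are multilinear, so $N\le2^t$. ∎

## 3. Norm-minimising vertex surfaces

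This section adapts a theorem of Tollefson and Wang [TW], using the exchange method of Jaco and Oertel [JO]. We give a proof because we need non-simplicial triangulations and Dehn fillings.

Let $M$ be closed, oriented and irreducible, with $b_1(M)>0$. Then $\pi_2(M)=0$ and $M$ contains no projective plane. Write $M=N\cup V_1\cup\dots\cup V_k$, where $N$ is triangulated with $t$ tetrahedra and the $V_j$ are filling solid tori. Theorem 1 needs only $k=0$.

On each $\partial V_j$ fix a normal meridian $\mu_j$ that crosses each edge in only one direction. To find one, take an integral cocycle dual to the meridian and the associated piecewise affine map to $\mathbb R/\mathbb Z$. Then take an essential component of the preimage of $1/2$.

In this section, *surfaces* are closed, embedded, in general position, and meet each $V_j$ in discs bounded by normal copies of $\mu_j$. Every closed embedded surface can be isotoped into this form. A surface is *normal* if its intersection with $N$ is normal. Define the weight and the complexity by
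$$w(S)=\big(\text{number of meridian discs},\ |S\cap N^{(1)}|\big),\qquad c(S)=(\chi_-(S),w(S)),$$
both ordered lexicographically.

Add to the matching equations the linear conditions that the arc counts on $\partial V_j$ are proportional to those of $\mu_j$. Normal surfaces then correspond to the admissible integer points of a cone in $\mathbb R^{7t}$. We define vertex surfaces using this cone. They are connected.

A *return* is an arc in a face with both ends on the same side of that face. We use two standard facts; see [JO] and [Ma, Chapters 3–4].

**(F1) Normalisation.** An oriented surface can be replaced by a homologous normal surface without increasing $\chi_-$ or $w$. If it has a return, $w$ strictly decreases.

Normalisation uses compressions, deletion of spheres, and pushes across an edge that cancel two consecutive intersection points. When $k>0$, that edge may lie in some $\partial V_j$. The two points have opposite signs, so they lie on different copies of $\mu_j$. The push joins two meridian discs into a boundary-parallel disc, which we push out of $V_j$. This also lowers $w$.

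**(F2) Haken sums.** Let $G,H$ be normal surfaces whose coordinate sum is admissible, placed in the usual general position. Regular exchange along all double curves gives $G+H$. Making the irregular exchange along one of these curves instead gives a surface with a return.

When $k>0$ we make $G$ and $H$ disjoint in each $V_j$. This is possible because their boundary curves are normally parallel.

For an integral class $\alpha$, let $c(\alpha)$ be the least complexity of an oriented surface representing it. Its first entry is $\|\alpha\|$. An oriented normal surface $F$ is *minimal* if $c(F)=c([F])$. By (F1), every class has a minimal representative, and an oriented surface with a return never attains $c$ of its class.

**Lemma 7.** *Minimal surfaces have no sphere components and are $\pi_1$-injective. Moreover, $c(m\alpha)=m\,c(\alpha)$ for $m\ge1$, and $c(\alpha+\beta)\le c(\alpha)+c(\beta)$.*

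*Proof.* A sphere or compressible torus is null-homologous and could be deleted, lowering the weight. Compressing a component of higher genus would lower $\chi_-$. The loop theorem now gives the first statement.

A surface representing $m\alpha$ is a disjoint union of $m$ surfaces representing $\alpha$ [Th1, Lemma 1]. Together with taking parallel copies, this gives homogeneity.

Let $S,S'$ be minimal representatives of $\alpha,\beta$, transverse and disjoint in the $V_j$. A double curve bounding a disc in one of them bounds a disc in both. Among all such discs, choose an innermost one $D$ of least weight, say in $S$. Replace the disc of $S'$ bounded by $\partial D$ with a push-off of $D$. This preserves the homotopy class of $S'$, does not increase its weight, and reduces the number of double curves.

Eventually no double curve bounds a disc. The oriented sum then has no sphere components, so its complexity is at most $c(\alpha)+c(\beta)$. ∎

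**Lemma 8.** *If $F=G+H$ is minimal, then $G$ and $H$ can be oriented so that both are minimal and $[F]=[G]+[H]$.*

*Proof.* Cut $G$ and $H$ along their double curves into *patches*, and orient these as subsurfaces of $F$. At a double curve $\gamma$, label the four local half-sheets $G_1,H_1,G_2,H_2$ so that the regular exchange joins $G_i$ to $H_i$. The resulting curves in $F$ are the *traces* of $\gamma$. Let $F_\gamma$ be the surface obtained by making the irregular exchange at $\gamma$ only. Call $\gamma$ *trivial* if one of its traces bounds a disc in $F$.

*Step 1. At a non-trivial curve, the orientations of $G_1,G_2$ agree, as do those of $H_1,H_2$.*

Otherwise the patch orientations orient $F_\gamma$, and $[F_\gamma]=[F]$. The surface $F_\gamma$ is assembled from the pieces of $F$ cut along essential curves, so it has no sphere components. Hence $c(F_\gamma)=c(F)$. But $F_\gamma$ has a return, a contradiction.

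*Step 2. A trivial curve has two traces, bounding discs $D_1,D_2\subset F$. Of the two half-sheets that lead into these discs, one belongs to $G$ and one to $H$.*

A single trace would bound a Möbius band with interior disjoint from $F$. Together with the disc, this would give a projective plane. So there are two traces. They are homotopic in $M$, so both bound discs.

Suppose the discs begin with $G_1$ and $G_2$; the case of $H$ is symmetric. If they are disjoint, $F_\gamma$ is obtained by swapping them. Since $\pi_2(M)=0$, it has the same class and complexity as $F$ when suitably oriented. It has a return, which is impossible.

If instead $D_1\subset D_2$, then $F_\gamma=F'\sqcup R$. Here $F'$ is $F$ with $D_2$ replaced by $D_1$, and $R$ is the annulus between the traces, closed up. The surface $F'$ is homeomorphic and homologous to $F$. If the return lies in $R$, then $w(F')<w(F)$. Otherwise $F'$ has a return and $w(F')\le w(F)$. Both cases contradict minimality.

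*Step 3.* Call a patch *inner* if it lies in a disc of $F$ bounded by a trace, and *outer* otherwise. An inner patch is planar and all its boundary circles are trivial. Exactly one of them, its *rim*, bounds a disc containing the patch. By Step 2, at each trivial curve exactly one of the two sides in $G$ is a rim.

Start at a trivial boundary circle of an outer patch of $G$. Across it in $G$ lies an inner patch, attached by its rim. Across each other boundary circle of that patch lies another inner patch attached by its rim, and so on. No patch is repeated, since each has only one rim. We obtain a finite tree of planar patches, whose union is a disc. The same holds in $H$.

Let $G_0\subset G$ and $H_0\subset H$ be the unions of the components containing outer patches. Both $F$ and $G_0\sqcup H_0$ are obtained from the outer patches by capping the trivial boundary circles with discs and gluing the other circles in pairs. By Step 1, $G_0$ and $H_0$ inherit orientations. Since $\pi_2(M)=0$, we have $[F]=[G_0]+[H_0]$.

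Each capped outer patch has $\chi\le0$, so $\chi_-(F)=\chi_-(G_0)+\chi_-(H_0)$. Also $w(G_0)+w(H_0)\le w(F)$. Lemma 7 gives
$$c(F)\le c([G_0])+c([H_0])\le c(G_0)+c(H_0)\le c(F).$$
So $G_0$ and $H_0$ are minimal. Equality of weights gives $G_0=G$ and $H_0=H$. ∎

**Proposition 9.** *Formula (1) holds when $S$ ranges over any finite family of connected oriented surfaces that contains all minimal vertex surfaces, up to orientation.*

*Proof.* Let $F$ be a minimal representative of an integral class $\alpha$. Some multiple $mF$ is a sum $S_1+\dots+S_r$ of vertex surfaces, with repetitions allowed. By Lemmas 7 and 8 and induction, the $S_i$ can be oriented to be minimal, with $m\alpha=\sum[S_i]$. None is a sphere, so $m\|\alpha\|=\sum\chi_-(S_i)$.

Together with the triangle inequality, this gives
$$\|\alpha\|=\min\Big\{\sum_S|a_S|\,\chi_-(S):\ \alpha=\sum_S a_S[S]\Big\}.$$
Both sides are seminorms, so the equality extends to real classes. This is (1). ∎

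*Proof of Theorem 3.* We may assume $b_1(M)>0$. An extreme ray is determined by its support, and there are at most $(2^4\cdot4)^t$ admissible supports. Proposition 9 gives $v(M)\le2^{6t+1}$.

By the Jørgensen–Thurston theorem [KR, Theorem 1.1 and Proposition 1.2], there is a universal $K$ such that every closed orientable hyperbolic $M$ contains a link, possibly empty, whose exterior has a triangulation with at most $K\operatorname{vol}(M)$ tetrahedra. Take $C=7K$. ∎

## 4. Proof of Theorem 1

A closed orientable manifold with a 0-efficient triangulation is irreducible. The triangulation has one vertex unless the manifold is $S^3$ [JR, Proposition 5.1].

Tollefson [To] showed that if a two-sided incompressible surface exists, then some Q-vertex surface is one. We need a statement about each individual vertex surface.

**Lemma 10.** *In a one-vertex 0-efficient triangulation of a closed orientable $M$, every orientable $\pi_1$-injective vertex surface $F$ of positive genus is a Q-vertex surface.*

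*Proof.* The vertex link $\Sigma$ is a sphere. Its triangles correspond to normal triangle types and its edges to normal arc types. Call a triangle or edge *empty* if its type does not occur in $F$. Some triangle is empty, since otherwise $F$ would contain the vertex link.

We claim that any two empty triangles are joined by a path crossing only empty edges. Suppose not. By planar duality, two empty triangles are separated by a simple closed curve $\gamma$ made of non-empty edges.

Lift $\Sigma$ to the link of a vertex $\tilde o$ in the universal cover, and let $\tilde F$ be the full preimage of $F$. For each edge of $\gamma$, take the arc of $\tilde F$ of that type nearest to $\tilde o$. Its endpoints are the first points of $\tilde F$ along the corresponding edges from $\tilde o$. These arcs therefore form a closed curve $\gamma'\subset\tilde F$.

The curve $\gamma'$ is simple. Two of its vertices could coincide only if an edge forming a loop at $\tilde o$ met $\tilde F$ exactly once. This is impossible, since a null-homotopic loop has even intersection number with $F$. As $F$ is $\pi_1$-injective, $\gamma'$ bounds a disc $D\subset\tilde F$, which is a finite union of normal discs.

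Near $\gamma$ and $\gamma'$, the surfaces $\Sigma$ and $\tilde F$ cross the same faces and edges in the same pattern. This identifies the two sides of $\gamma$ with those of $\gamma'$. Let $E\subset\Sigma$ be the disc bounded by $\gamma$ on the side opposite to $D$.

Glue $D$ to $E$ abstractly. The result is a sphere tiled by normal discs. Adjacent discs lie on opposite sides of a face, and the discs at each vertex go exactly once around an edge. Hence the vector $s$ counting their types in $M$ satisfies the matching equations. The linear Euler characteristic functional [CT, Lemma 3] takes the value $2$ on $s$.

All quadrilateral types of $s$ occur in $F$, so $s$ is admissible. It omits the type of an empty triangle outside $E$. The embedded normal surface with vector $s$ has a sphere or projective plane component. Doubling the latter if necessary, we get a normal sphere that omits a triangle type. This contradicts 0-efficiency and proves the claim.

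Now let $q'\in W$ be supported on the quadrilateral types of $F$, and lift it to a real standard solution $x'$. At an empty edge, both quadrilateral terms of the matching equation vanish. By the claim, $x'$ takes the same value on all empty triangles. Subtract a multiple of the vertex link to make this value zero.

Then $x'$ is supported on the disc types of $F$, so it is a multiple of the vector of $F$. Thus the quadrilateral vector of $F$, which is non-zero, spans an extreme ray. It is primitive: by the matching equations and the existence of an empty triangle, a common divisor of its entries divides every triangle coordinate too. ∎

*Proof of Theorem 1.* Part (b) is trivial if $b_1(M)=0$. Otherwise it follows from Lemma 7, Proposition 9 and Lemma 10. Together with Theorem 2, it gives (a) for 0-efficient triangulations.

In general, repeatedly crush non-vertex-linking normal spheres ([JR]; see [B2, Theorem 2]). This expresses $M$ as a connected sum of copies of $S^3$, $S^2\times S^1$, $\mathbb{RP}^3$ and $L(3,1)$, and of manifolds $M_i$ with 0-efficient triangulations of sizes $t_i\ge1$, where $\sum t_i\le t$.

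The norm of a connected sum is the sum of the norms of its summands, as one sees by compressing surfaces along the summing spheres. Therefore
$$v(M)=\sum v(M_i)\le\sum2^{t_i+2}\le2^{t+2}.\qquad∎$$

## 5. Exponentially many vertices

We use Fried's theorem [Fr]; see [La] for the case with boundary. For a pseudo-Anosov mapping torus, the closed orbits of the suspension flow span a polyhedral cone in $H_1$, and its dual is the closed cone over the fibred face of $\mathcal B$. Our monodromies come from Thurston's construction [Th2].

Let $p\ge3$ be odd and $q\ge2$ be even. Take unit squares $Q_{ij}$, for $i\in\mathbb Z/p$ and $j\in\mathbb Z/q$. Glue the right side of $Q_{ij}$ to the left side of $Q_{i,j+1}$, and its top to the bottom of $Q_{i+(-1)^j,j}$, by translations. The resulting closed surface $S$ has $p$ horizontal cylinders, the *rows*, with cores $a_i$. It has $q$ vertical cylinders, the *columns*, with cores $b_j$.

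Moving right, up, left and down changes $i$ by $\pm2$. Since $p$ is odd, there is exactly one vertex between consecutive columns. In particular $\chi(S)=q-pq<0$.

The face of the graph $\bigcup a_i\cup\bigcup b_j$ around such a vertex has homological boundary $b_{j+1}-b_j$. So the $b_j$ have a common class $b$, and $a_1,\dots,a_p,b$ are independent in $H_1(S)$. Coning off all the cores gives
$$H_1(S)/\langle a_i,b\rangle=H_1(\Gamma).$$
Here $\Gamma=K_{p,q}$ has a vertex for each row or column and an edge for each square.

Let $T_v$ act on each column by $(x,y)\mapsto(x,y+2px)$, where $0\le x\le 1$. Let $T_h$ act on each row by $(x,y)\mapsto(x+2qy,y)$, where $0\le y\le 1$. These are products of squared Dehn twists. The map $f=T_hT_v$ is affine, with derivative
$$A=\begin{pmatrix}1&2q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2p&1\end{pmatrix}$$
of trace $2+4pq$. So $f$ is pseudo-Anosov, and its mapping torus $M_0$ is hyperbolic by Thurston's hyperbolisation theorem.

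By the formula for the action of a twist, $\eta\in H^1(S;\mathbb R)$ is $f$-invariant exactly when $\sum\eta(a_i)a_i=q\,\eta(b)b$. This means that $\eta$ vanishes on all the cores. Thus $b_1(M_0)=1+b_1(\Gamma)$.

Let $\hat S$ be the cover of $S$ with deck group $H_1(\Gamma)$. Rows and columns lift to it, and their intersection graph is the maximal abelian cover of $\Gamma$. The same formulas define a lift $\hat f$ commuting with the deck group. This lift identifies
$$H_1(M_0;\mathbb R)=\mathbb R\oplus H_1(\Gamma;\mathbb R),$$
normalised so that a point with $\hat f^k(\hat x)=z\cdot\hat x$ gives a closed orbit of class $(2k,z)$.

**Lemma 11.** *Every closed walk $\gamma$ in $\Gamma$ of length $|\gamma|=2k>0$ gives a fixed point of $f^k$ of class $(|\gamma|,[\gamma])$. Every closed orbit has a positive multiple of this form.*

*Proof.* Such a walk corresponds to a sequence of squares $R_0,\dots,R_{2k}=[\gamma]\cdot R_0$ in $\hat S$, in which consecutive squares alternately share a column and a row. Say $R_{2r+1}$ is $i_r\in\{1,\dots,p\}$ steps above $R_{2r}$, and $R_{2r+2}$ is $j_r\in\{1,\dots,q\}$ steps to the right of $R_{2r+1}$.

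Points $(x_r,y_r)\in R_{2r}$ form the required orbit if
$$x_r=\frac{i_r+y_{r+1}-y_r}{2p},\qquad y_{r+1}=\frac{j_r+x_{r+1}-x_r}{2q}\qquad(r\in\mathbb Z/k).$$
The right sides define a self-map of $[0,1]^{2k}$, so Brouwer's theorem gives a solution.

Conversely, follow a lifted periodic point under the alternating twists. At each step choose a closed square containing the image and lying in the same column or row as the previous square. Only finitely many squares contain a given point. So the resulting walk closes up in $\Gamma$ over some positive number of periods, with the corresponding multiple of the class of the orbit. ∎

By Fried's theorem, the fibred cone of $M_0$ is
$$\mathcal K=\{(a,y): a|\gamma|+y(\gamma)\ge0\text{ for all closed walks }\gamma\}.\tag{2}$$

*Proof of Theorem 4(a).* Every non-zero point of $\mathcal K$ has $a>0$. A weighted digraph has no negative cycle exactly when its weights can be made non-negative by adding a coboundary. Apply this to the weights $1+y(e)$ on both orientations of each edge. It shows that $(1,y)\in\mathcal K$ exactly when $y$ is represented by a cochain with values in $[-1,1]$.

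So $\mathcal K$ is the cone over a linear image of a cube, of dimension $d=(p-1)(q-1)$. This polytope has a $d$-dimensional parallelepiped as a Minkowski summand, and hence at least $2^d$ vertices. Thus $v(M_0)\ge2^{(p-1)(q-1)}$.

It remains to triangulate $M_0$ with $O(pq)$ tetrahedra. Suppose a cell decomposition of a surface has $m$ edges and refines another. Prisms over the coarser cells give a *layer*, homeomorphic to the surface times an interval, with one decomposition at each end. Its barycentric subdivision has $O(m)$ tetrahedra.

Let $\mathcal C$ be the square tiling. Obtain $\mathcal C'$ by deleting all but one horizontal edge in each column. The map $T_v$ fixes the vertical edges, and each remaining horizontal edge crosses its image once. So $\mathcal C'$ and $T_v\mathcal C'$ have a common refinement with $O(pq)$ edges. Four layers therefore connect $\mathcal C$ to $T_v\mathcal C$.

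The same holds for $T_h$, so eight layers build $M_0$. Take $p=3$, let $q\to\infty$, and use the standard bound $\operatorname{vol}(M_0)\le1.02\,t$. ∎

## 6. Bounded first Betti number

To prove Theorem 4(b), we find a 3-dimensional section of (2) with many sides. We then build a manifold whose whole cohomology is a small perturbation of that section.

We use the parametric shortest path theorem of Carstensen [Ca], with the coefficient bound of Mulmuley and Shah [MS]; see also [GR].

> There are acyclic digraphs with $n$ vertices, a source, a sink, and integer edge weights $\alpha,\beta$ of bit length $O(\log^3n)$, such that $s\mapsto\min_\pi(\alpha(\pi)+s\beta(\pi))$ has $n^{\Omega(\log n)}$ linear pieces. The minimum is over source–sink paths.

In particular, the polygon $P=\operatorname{conv}\{(\alpha(\pi),\beta(\pi))\}$ has $N=n^{\Omega(\log n)}$ vertices.

Call rational data *short* if their bit length is bounded by a polynomial in $n$. By Cramer's rule, solving short linear systems gives short data. A non-zero short number has absolute value at least $2^{-\mathrm{poly}(n)}$.

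### Step 1. A section with $N$ sides

Discard vertices not on source–sink paths. Multiply the weights by $3$ and add a constant vector to the edges leaving the source, so that $0$ is interior to $P$.

Number the vertices $0,\dots,L$ in topological order. Subdivide each edge $r\to r'$ into $2(r'-r)$ edges, keeping its weights on the first one. Then identify source and sink. The result is a simple bipartite digraph. Its simple directed cycles are the old source–sink paths, and all have length $2L$.

Embed it in $\Gamma=K_{p,q}$, with $p,q$ polynomial in $n$. Extend $\alpha$ and $\beta$ by zero to cochains on $\Gamma$. Let $\theta$ be the cochain equal to $1$ on the directed edges of the digraph and $0$ on the other edges of $\Gamma$. For an integer $K>0$, put
$$u_0=(K+1,-K\theta),\qquad u_1=(0,\alpha),\qquad u_2=(0,\beta),$$
and let $U\subset H^1(M_0;\mathbb R)$ be their span.

In (2) it suffices to use simple cycles, including the back-and-forth walks of length two. The class $u_0$ takes the value $2L$ on the directed cycles and at least $K$ on all the others. For a sufficiently large short $K$, the others therefore satisfy $(\alpha(\gamma),\beta(\gamma))/u_0(\gamma)\in P/2L$. Then
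$$u_0+s_1u_1+s_2u_2\in\mathcal K\iff 1+\langle s,\xi\rangle\ge0\ \text{ for all }\xi\in P/2L .$$
So $U\cap\mathcal K$ is the cone over an $N$-gon $\Pi$ with short vertices. Also, $u_0$ is positive on every closed orbit.

### Step 2. Drilling orbits

Let $\pi:S\to\mathbb R^2/\mathbb Z^2$ be the branched covering given by the squares. It satisfies $\pi f=A\pi$. Put $D=|\det(A^4-I)|$, which is polynomial in $n$. The finite invariant set $\{x:D\pi(x)=0\}$ contains the singularities and all fixed points of $f^4$.

Let $X\subset M_0$ be the exterior of its orbits, with boundary tori $T_1,\dots,T_k$. It covers the once-punctured torus bundle with monodromy $A$, with degree $pqD^2$. So $X$ is hyperbolic and has a triangulation of polynomial size. We may arrange that each $T_j$ contains a meridian $\mu_j$, which is a boundary curve of a fibre, and a longitude $\lambda_j$, as simple edge loops meeting once.

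Let $\mathcal K_X$ be the fibred cone of $X$, and regard $\mathcal H=H^1(M_0;\mathbb R)$ as a subspace of $H^1(X;\mathbb R)$. The closed orbits of $X$, including those on its boundary, give the same rays in $H_1(M_0)$ as the closed orbits of $M_0$. By Fried's theorem, $\mathcal K_X\cap\mathcal H=\mathcal K$, and $u_0$ is interior to $\mathcal K_X$.

The group $H_1(\Gamma)$ has a basis of 4-cycles $z_r$ through a fixed edge. By Lemma 11, each of the classes
$$(8,0),\qquad(8,z_r),\qquad(8,z_r+z_s)\quad(r\le s)$$
is a multiple of some $[\lambda_j]\in H_1(M_0;\mathbb R)$. A quadratic form vanishing on all these classes is zero. Hence the tensors $\lambda_j\otimes\lambda_j$ span the symmetric bilinear forms on $\mathcal H$.

The drilled orbits have polynomial periods, so their classes are short by Lemma 11. We can therefore choose short integers $d_j$ such that
$$B=\sum_jd_j\,\lambda_j\otimes\lambda_j$$
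has radical exactly $U$. Renumber so that $\lambda_1,\lambda_2,\lambda_3$ restrict to a basis of $U^*$.

### Step 3. Cutting out a nearby subspace

With compatible orientations, the exact sequence of $(M_0,X)$ shows that $\phi\mapsto(\phi(\mu_j))_j$ has kernel $\mathcal H$ and image
$$\Big\{m\in\mathbb R^k:\sum m_j[\lambda_j]=0\text{ in }H_1(M_0;\mathbb R)\Big\}.$$
The $[\lambda_j]$ span $H_1(M_0;\mathbb R)$. So $b_1(X)=k$, and a class on $X$ is determined by its values on the $\mu_j$ and $\lambda_j$.

Fix a basis of $H^1(X;\mathbb R)$ consisting of short integral cocycles. The preceding observation shows that the inclusion of $\mathcal H$ is short in this basis. Choose a complement $R$ to $\mathcal H$ with a short basis. For $\varepsilon>0$ define
$$U_\varepsilon=\{\phi\in H^1(X;\mathbb R):\phi(\mu_j)=\varepsilon d_j\phi(\lambda_j)\text{ for all }j>3\}.$$
Write $\phi=h+\varepsilon r$, with $h\in\mathcal H$ and $r\in R$. The equations become
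$$r(\mu_j)=d_j\big(h(\lambda_j)+\varepsilon r(\lambda_j)\big)\qquad(j>3).\tag{3}$$

At $\varepsilon=0$, these equations and the relation $\sum r(\mu_j)[\lambda_j]=0$ give
$$B(h,\cdot)=\sum_{j\le3}\big(d_jh(\lambda_j)-r(\mu_j)\big)\lambda_j .$$
The left side vanishes on $U$, while $\lambda_1,\lambda_2,\lambda_3$ are independent there. So both sides are zero. Thus $h\in U$, and $r$ is determined by $h$.

Given $u\in U$, add to (3) the three equations $h(\lambda_j)=u(\lambda_j)$ for $j\le3$. We obtain a square system with matrix $A_0+\varepsilon A_1$, where $A_0,A_1$ are short. We have just shown that $A_0$ is invertible and that $h=u$ when $\varepsilon=0$. For $0<\varepsilon\le2^{-\mathrm{poly}(n)}$, solving the system gives an isomorphism $\iota:U\to U_\varepsilon$ with
$$|\iota(u)-u|\le2^{\mathrm{poly}(n)}\,\varepsilon\,|u|\tag{4}$$
in the chosen coordinates.

The cone $\mathcal K_X$ is defined by short inequalities. Indeed, its defining forms are differences of vertices of the dual norm ball. These vertices are integral [Th1], and their values on a basis cocycle are bounded by its Thurston norm. That norm is at most $2^{\mathrm{poly}(n)}$, as the normal surface dual to the cocycle shows.

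Dilate the midpoints of the sides of $\Pi$ about $u_0$ by a short factor slightly greater than $1$. This gives short points $w_1,\dots,w_N\notin\mathcal K_X$ whose pairwise midpoints are interior to $\mathcal K_X$. These conditions are strict inequalities with margin at least $2^{-\mathrm{poly}(n)}$. By (4), they also hold for the points $\iota(w_i)$ when $\varepsilon=4^{-e}$, for a suitable integer $e$ polynomial in $n$.

Each $\iota(w_i)$ violates a facet inequality of the pointed 3-dimensional cone $U_\varepsilon\cap\mathcal K_X$. No two violate the same one, since their midpoint lies in the cone. So this cone has at least $N$ facets, and hence at least $N$ extreme rays. It is the cone over a face of the unit ball of $\|\cdot\|_X$ restricted to $U_\varepsilon$. That ball therefore has at least $N$ vertices.

### Step 4. Realising the subspace

A *block of slope $\rho$* is an orientable irreducible manifold whose boundary is one incompressible torus, marked by a basis $(\mu,\lambda)$, and whose real first cohomology restricts isomorphically onto $\{\phi:\phi(\mu)=\rho\,\phi(\lambda)\}$. We build blocks as follows.

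* A suitably marked trefoil exterior has slope $0$.
* Replacing $\mu$ by $\mu\pm\lambda$ changes the slope by $\pm1$.
* The exterior of a $(2,1)$-cable in a solid torus has markings with $\mu_{\rm out}=2\mu_{\rm in}$ and $\lambda_{\rm in}=2\lambda_{\rm out}$ in homology. Attaching it along one end or the other multiplies the slope by $4$ or by $1/4$.

Each operation costs a bounded number of tetrahedra, with the marking kept in the 1-skeleton of a fixed boundary triangulation. Expanding $d_j$ in base $4$, we obtain a block of slope $\varepsilon d_j$ of polynomial size.

For each $j>3$, glue this block to $T_j$, matching the markings. Layers as in Section 5 reconcile the boundary triangulations at polynomial cost. The resulting manifold $M$ is irreducible and has three incompressible boundary tori. By Mayer–Vietoris, $H^1(M;\mathbb R)=U_\varepsilon$, so $b_1(M)=3$.

The Thurston norm is additive under cutting along incompressible tori [EN, Proposition 3.5]. Thus $\|\cdot\|_M$ is the restriction of $\|\cdot\|_X$ plus a seminorm. Adding a seminorm preserves every vertex ray: if a sum of convex functions is affine on a segment, then so is each summand. Hence $v(M)\ge N$.

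The double $DM=M\cup M'$ is closed and irreducible, and $b_1(DM)=b_1(M)+b_2(M)=5$. Identifying $M'$ with $M$, consider the map $\phi\mapsto\phi|_M+\phi|_{M'}$. By additivity, it does not increase the norm. Half the pull-back by the folding map is a norm-preserving right inverse. So it maps the unit ball of $DM$ onto that of $M$, and $v(DM)\ge N$.

Both manifolds have triangulations with $n^{O(1)}$ tetrahedra, and $N=n^{\Omega(\log n)}$. This proves Theorem 4(b). ∎
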